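\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\nsimeq}{\not\simeq}
\newcommand{\ccl}[2]{[#1\mid #2]}
\newcommand{\red}[2]{{#1}{\downarrow}_{#2}}
\newcommand{\can}[1]{{#1}{\downarrow}}
\newcommand{\cp}{\mathrm{c}}
\newcommand{\Sinit}{S_{\mathit{init}}}

\title{A Short Proof of Deductive Completeness\\ for Abductive Superposition}
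\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echenim and Peltier defined a constrained Superposition calculus that generates, up to entailment, all the ground flat consequences of a set of first-order clauses over a given set of constants. We give a short, self-contained proof of this theorem, for the same calculus and the same redundancy criterion. The proof adds one test to the standard model construction: a rewrite rule is rejected if it contradicts the negation of the consequence sought. One further lemma shows that the least false clause cannot be due to a conflict with this negation.
\end{abstract}

\section{Introduction}

When an attempt to verify a property fails, it is useful to know which additional hypotheses would make it succeed. For a refutational prover, this means computing consequences, or \emph{implicates}, of a clause set, since the negation of an implicate makes the set unsatisfiable. The Superposition calculus is not designed for this task. For instance, it does not derive $a\nsimeq b$ from $g(a)\simeq d$ and $g(b)\nsimeq d$.

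\citet{EP14} solved this problem for implicates built on a finite set $\A$ of \emph{abducible} constants. Their calculus, which we denote by $\SA$, may assume hypotheses about these constants, and records them in constraints attached to the clauses. In the example it assumes $a\simeq b$ in order to unify $g(a)$ with $g(b)$, and derives the empty clause under this constraint. Their main theorem states that $\SA$ is \emph{deductively complete}: every ground flat implicate over $\A$ follows from a single constrained empty clause of the saturated set.

To prove the theorem, one assumes that an implicate is missed and looks for a model of the clauses and of the negation $\X$ of this implicate. The difficulty is that the redundancy criterion may use the literals of $\X$ with no ordering restriction. The usual argument by least counterexample is therefore valid only in an interpretation that already satisfies $\X$. But no inference is performed on constraints, so nothing suggests that the usual candidate model does.

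The original proof encodes $\X$ in a set of ordinary ground clauses. This set has five types of clauses and uses two auxiliary symbols to adjust the ordering. It is shown, type by type, to be saturated for ground Superposition, with the exception of certain factorizations. A second induction describes all the clauses that these factorizations can generate, and the refutational completeness of Superposition is then invoked.

We make the candidate model satisfy $\X$ \emph{by construction}, by rejecting every rewrite rule that would contradict it. Redundancy can then be used as usual, and factorization needs no special treatment. The only new case is that of a least false clause in conflict with $\X$. It is settled by Lemma~\ref{lem:cert}, which turns a rewrite proof between two abducibles into a single clause. The proof needs no auxiliary symbols, no classification of clauses and no second saturation, and it does not rely on refutational completeness. The only outside results that it uses are textbook facts on orderings, unification and confluence \citep{BN98}.

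\subsection*{Related Work}

The calculus and the theorem are due to \citet{EP14}; all our references to that work are to the arXiv version. We know of no other proof of the theorem. Several ingredients of ours come from theirs. The set $G$ of Section~\ref{sec:ground} is essentially the first of their five types of clauses. They also compose equations between abducibles by unordered Superposition, reinstantiate unconstrained variables when this is forbidden, and use Substitutivity to transport predicate literals. The new ingredients are the consistency test in Definition~\ref{def:model} and the restriction of these operations to the single conflict exhibited by the least counterexample.

The model construction and the reduction of counterexamples are those of \citet{BG94}; see also \citet{NR01}. Models are built on top of a background interpretation in hierarchic Superposition \citep{BGW94,BW19}, and on top of a ground model by \citet{HL26}. There, the background is fixed before the construction starts. Here $\X$ is only partial, and the construction has to find out which abducibles are equal.

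Other completeness results for implicate generation concern different procedures. The calculus of \citet{EP12} is a precursor of $\SA$ with a weaker guarantee: an implicate follows from the generated clauses taken together. Constrained calculi with other rules are studied by \citet{EPT14} for clauses without variables or function symbols, and by \citet{EPT17} for implicates containing arbitrary ground terms. \citet{EPS18} generate implicates modulo theories by means of satisfiability tests.

\subsection*{Organization of the Paper}

Sections~\ref{sec:prel} and~\ref{sec:calc} recall the setting and the calculus, together with the elementary facts that we need. Section~\ref{sec:comp} contains the proof. Section~\ref{sec:concl} lists the restrictions of the calculus that the proof also justifies.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic Definitions}

Terms are built on a signature and a set of variables $\V$. A literal is an unordered equation $t\simeq s$ or disequation $t\nsimeq s$. We write $t\bowtie s$ for either, and $L^\cp$ for the complement of $L$. Clauses are finite multisets of literals, $\subseteq$ between clauses is multiset inclusion, and $\Box$ is the empty clause. If $C$ is a clause, then $C^\cp$ is the set of the complements of its literals; if $\X$ is a set of literals, then $\X^\cp$ is the disjunction of their complements.

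Predicates are encoded with a constant $\top$. The \emph{boolean} terms are $\top$ and the terms $p(\vec t\,)$ where $p$ is a predicate symbol. They occur only as the sides of \emph{predicate literals} $p(\vec t\,)\bowtie\top$. Accordingly, variables range over non-boolean terms. A literal $\top\nsimeq\top$ created by an inference is dropped. An \emph{interpretation} is a congruence on ground terms, and it satisfies a clause if it satisfies all its ground instances.

We fix a reduction ordering $\prec$ with least term $\top$. As usual for Superposition, it is total on ground terms and has the subterm property. It is extended to literals by viewing $t\simeq s$ as $\{\{t\},\{s\}\}$ and $t\nsimeq s$ as $\{\{t,s\}\}$, and to clauses by a further multiset extension. Thus ground literals are compared first by their greater sides, then by their signs (negative is greater), and then by their other sides.

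\subsection{Abducible Constants and $\A$-Sets}

Let $\A$ be a finite nonempty set of non-boolean constants, the \emph{abducibles} (for $\A=\emptyset$ see Remark~\ref{rem:empty}). They are assumed to be smaller than all the ground terms outside $\A\cup\{\top\}$. A literal is \emph{elementary} if both its sides are in $\A\cup\V$. It is \emph{$\A$-flat} if it is elementary or is a predicate literal with arguments in $\A\cup\V$. It is \emph{quasi-positive} if it is positive or is a predicate literal. A clause has one of these properties if all its literals do.

\begin{definition}
An \emph{$\A$-set} is a set $\X$ of $\A$-flat literals such that the positive elementary literals of $\X$ are ground, $a\simeq a\in\X$ for all $a\in\A$, and $L[b]\in\X$ whenever $L[a]\in\X$ and $a\simeq b\in\X$ with $a,b\in\A$. For any expression $E$, we obtain $\red{E}{\X}$ by replacing each abducible $a$ with the least $b$ such that $a\simeq b\in\X$.
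\end{definition}

Unions and instances of $\A$-sets are implicitly closed under the last two conditions, and the least $\A$-set is written $\emptyset$. Note that $L\in\X$ iff $\red{L}{\X}\in\X$. A substitution is \emph{$\X$-pure} if it maps the variables of $\X$ into $\A\cup\V$.

\subsection{$\A$-Unification}

An \emph{$\A$-substitution} is a pair $(\sigma,\E)$, where $\sigma$ is a substitution and $\E$ is an $\A$-set of equations between abducibles. It is an \emph{$\A$-unifier} of $t$ and $s$ if $\red{t\sigma}{\E}=\red{s\sigma}{\E}$. It is a most general one, or \emph{$\A$-mgu}, if for every $\A$-unifier $(\theta,\E')$ we have $\E\subseteq\E'$ and there is a substitution $\eta$ with $\red{x\sigma\eta}{\E'}=\red{x\theta}{\E'}$ for all $x$.

\begin{proposition}\label{prop:mgu}
Two terms that have an $\A$-unifier have an $\A$-mgu.
\end{proposition}
\begin{proof}
Run the usual unification algorithm, but set aside the equations between two abducibles instead of failing on them. The map $\red{\cdot}{\E'}$ only renames abducibles, so all other clashes and the occurs check still exclude $\A$-unifiers, and the remaining steps preserve them. We reach a solved form $\sigma$ and a set $\E$ of equations such that $(\theta,\E')$ is an $\A$-unifier iff $\E\subseteq\E'$ and $\red{x\sigma\theta}{\E'}=\red{x\theta}{\E'}$ for all $x$. Hence $(\sigma,\E)$ is an $\A$-mgu.
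\end{proof}

\section{The $\A$-Superposition Calculus}\label{sec:calc}

An \emph{$\A$-clause} $\ccl{C}{\X}$ consists of a clause $C$ and an $\A$-set $\X$, its \emph{constraint}. It holds in an interpretation if, for every $\X$-pure ground substitution $\sigma$, the clause $C\sigma$ is true whenever $\X\sigma$ is. It is a \emph{tautology} if it holds in all interpretations. A \emph{standard} clause $C$ is identified with $\ccl{C}{\emptyset}$.

\subsection{Ordering and Selection Function}

For terms, let $t\succ_\A s$ mean that $\red{t\sigma}{\X}\succ\red{s\sigma}{\X}$ for all $\A$-sets $\X$ and ground substitutions $\sigma$. This ordering is extended to literals and clauses in the same way as $\succ$, and $\succeq_\A$ is its reflexive closure. We use only the following property, for terms, literals and clauses:
\begin{equation}\label{eq:ord}
E\succ_\A E'\quad\text{implies}\quad\red{E\sigma}{\X}\succ\red{E'\sigma}{\X}\ \text{ for all $\X$ and all ground $\sigma$.}
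\end{equation}
The \emph{selection function} $\sel$ maps each clause to a set of its literals that contains either a negative literal or all the $\succ_\A$-maximal ones. It is assumed to be \emph{stable}: if $L\in C$ and $\red{L\eta}{\E}\in\sel(\red{C\eta}{\E})$ for some $\A$-substitution $(\eta,\E)$, then $L\in\sel(C)$.

For ground terms, we write $u\rhd v$ if $u\succ v$ or if $u$ and $v$ are distinct abducibles.

\begin{proposition}\label{prop:sel}
\leavevmode
\begin{enumerate}
\item If $\red{u\sigma}{\X}\rhd\red{v\sigma}{\X}$ for some $\X$ and some ground $\sigma$, then $v\not\succeq_\A u$.
\item Let $C$ be a nonempty ground clause in which no negative literal is selected. Then its $\succ$-greatest literal is selected. If $C$ is elementary, then it is positive and all its literals are selected.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Z$ be the $\A$-set that identifies all abducibles. In Item~1, clearly $u\neq v$, and $v\succ_\A u$ would contradict \eqref{eq:ord} for $\X$ or for $\Z$. In Item~2, all the $\succ_\A$-maximal literals are selected, and the greatest literal is one of them by \eqref{eq:ord} for $\emptyset$. By \eqref{eq:ord} for $\Z$, ground elementary literals satisfy $L\succ_\A L'$ only if $L$ is negative and $L'$ is positive. So a negative literal of an elementary $C$ would be maximal, hence selected. There is thus none, and all the literals are maximal.
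\end{proof}

\subsection{Inference Rules}

The rules of $\SA$ are listed below. Premises are renamed apart. In the first three rules, the $\A$-mgu $(\sigma,\E)$ must be pure for the constraints of the premises, and an underlined literal must be selected in its clause after $\sigma$ is applied. In the Assertion rule, the underlined literal must be selected.

\subsubsection*{Superposition}
\[
\frac{\ccl{C\vee\underline{t\bowtie s}}{\X}\qquad\ccl{D\vee\underline{u\simeq v}}{\Y}}{\ccl{C\vee D\vee t[v]_q\bowtie s}{\X\cup\Y\cup\E}\sigma}
\]
Here $(\sigma,\E)$ is an $\A$-mgu of $t|_q$ and $u$, with $s\sigma\not\succeq_\A t\sigma$ and $v\sigma\not\succeq_\A u\sigma$. If $t|_q$ is a variable, then it must occur in $\X$.

\subsubsection*{Reflection and Factorization}
\[
\frac{\ccl{C\vee\underline{t\nsimeq u}}{\X}}{\ccl{C}{\X\cup\E}\sigma}
\qquad\qquad
\frac{\ccl{C\vee\underline{t\simeq s}\vee u\simeq v}{\X}}{\ccl{C\vee s\nsimeq v\vee t\simeq s}{\X\cup\E}\sigma}
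\]
Here $(\sigma,\E)$ is an $\A$-mgu of $t$ and $u$. Factorization requires $s\sigma\not\succeq_\A t\sigma$ and $v\sigma\not\succeq_\A u\sigma$, and omits the literal $s\nsimeq v$ if $s\sigma=v\sigma$.

\subsubsection*{Assertion}
\[
\frac{\ccl{C\vee\underline{L}}{\X}}{\ccl{C}{\X\cup\{L^\cp\}}}
\]
Here $L$ is $\A$-flat and quasi-positive.

\subsubsection*{Substitutivity}
\[
\frac{\ccl{t_1\simeq s_1\vee C_1}{\X_1}\quad\cdots\quad\ccl{t_n\simeq s_n\vee C_n}{\X_n}}
{\ccl{p(\vec t\,)\bowtie\top\vee C_1\vee\dots\vee C_n}{\{p(\vec s\,)\bowtie\top\}\cup\X_1\cup\dots\cup\X_n}}
\]
Here $s_1,\dots,s_n\in\A\cup\V$, and any premise may be a copy of $x\simeq x$.

\subsection{Redundancy}

\begin{definition}\label{def:red}
An $\A$-clause $\ccl{C}{\X}$ is \emph{redundant} in $S$ if it is a tautology, or if one of the following holds for every ground $\theta$ such that $\X\theta$ is a satisfiable $\A$-set.
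\begin{enumerate}
\item There are $\ccl{D}{\Y}\in S$ and $\sigma$ with $D\sigma\subseteq C\theta$ and $\Y\sigma\subseteq\X\theta$.
\item $C\theta$ is not both $\A$-flat and quasi-positive, and there are finitely many $\ccl{D_i}{\Y_i}\in S$ and $\sigma_i$ with $\Y_i\sigma_i\subseteq\X\theta$ and $C\theta\succeq_\A D_i\sigma_i$, such that $\X\theta$ and the $D_i\sigma_i$ together entail $C\theta$.
\end{enumerate}
The set $S$ is \emph{saturated} if the conclusion of every inference from $S$ is redundant in $S$.
\end{definition}

Saturating a set $\Sinit$ of standard clauses consists in adding conclusions and deleting redundant $\A$-clauses. A standard clause that is redundant in a set is entailed by the standard clauses of that set, because $\Y\sigma\subseteq\emptyset$ forces $\Y=\emptyset$. This is all that we need to know about the process. We therefore say that $S$ is \emph{obtained from $\Sinit$ by saturation} whenever $S$ is saturated and its standard clauses entail $\Sinit$.

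\section{Deductive Completeness}\label{sec:comp}

\begin{definition}
An \emph{$\A$-implicate} of $\Sinit$ is a ground $\A$-flat clause that is entailed by $\Sinit$ and is not a tautology. The set $\mathcal{C}_\A(S)$ consists of the clauses $(\Y\theta)^\cp$ such that $\ccl{\Box}{\Y}\in S$, $\theta$ maps the variables of $\Y$ to abducibles, and $\Y\theta$ is satisfiable.
\end{definition}

We show that every $\A$-implicate is entailed by a member of $\mathcal{C}_\A(S)$. In Sections~\ref{sec:ground} to~\ref{sec:least}, we fix a saturated set $S$ and a ground satisfiable $\A$-set $\X$, which will eventually be the negation of the implicate.

\subsection{Ground Instances}\label{sec:ground}

We write $\can{E}$ for $\red{E}{\X}$, and call a ground expression \emph{canonical} if $\can{E}=E$. A ground clause $D$ is equivalent to $\can{D}$ in every model of the equations of $\X$. Let
\[
G=\{\can{D\theta}\mid\ccl{D}{\Y}\in S,\ D\theta\text{ is ground},\ \Y\theta\subseteq\X\}.
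\]

\begin{definition}\label{def:cov}
A canonical clause $D$ is \emph{covered} if:
\begin{enumerate}
\item[(i)] $\X\cup\{D'\in G\mid D'\preceq D\}\models D$, and
\item[(ii)] if $D$ is $\A$-flat and quasi-positive, then $\X\models D$ or $G$ contains a subclause of $D$.
\end{enumerate}
\end{definition}

Members of $G$ are covered. The next lemma is the routine lifting step, and it is the only place where saturation is used.

\begin{lemma}\label{lem:lift}
In each case below, suppose that the premises are in $G$ and that the underlined literals are selected.
\begin{description}
\item[Reflection.] Given $C\vee\underline{t\nsimeq t}$, the clause $C$ is covered.
\item[Factorization.] Given $C\vee\underline{t\simeq s}\vee t\simeq v$ with $t\succ s$ and $t\succ v$, the clause $C\vee s\nsimeq v\vee t\simeq s$ is covered.
\item[Assertion.] Given $C\vee\underline{L}$ with $L$ quasi-positive and $L^\cp\in\X$, the clause $C$ is covered.
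\item[Substitutivity.] Let $\vec a,\vec b$ be canonical abducibles with $p(\vec b)\bowtie\top\in\X$. Given $a_i\simeq b_i\vee C_i$ for each $i$ such that $a_i\neq b_i$, the clause $p(\vec a)\bowtie\top\vee\bigvee_i C_i$ is covered.
\item[Superposition.] Given $C\vee\underline{t[u]\bowtie s}$ and $D\vee\underline{u\simeq v}$ with $t[u]\rhd s$ and $u\rhd v$, either $C\vee D\vee t[v]\bowtie s$ is covered, or $u$ is non-boolean and $G$ contains a clause obtained from the first premise by replacing with $v$ the displayed occurrence of $u$ and possibly others.
\end{description}
\end{lemma}

\begin{proof}
Let $\ccl{F}{\Z}$ be the conclusion of an inference from $S$, and let $\eta$ be a ground substitution with $\Z\eta\subseteq\X$. We first check that $\can{F\eta}$ is covered. If $\ccl{F}{\Z}$ is a tautology, then $\X\models\can{F\eta}$. Otherwise, $\Z\eta$ is satisfiable and Definition~\ref{def:red} supplies instances of $\A$-clauses of $S$ whose constraints lie in $\X$. The canonical forms of their ground instances belong to $G$, and entail $\can{F\eta}$ together with $\X$. They are subclauses of $\can{F\eta}$ in Case~1 of the definition, and they are at most $\can{F\eta}$ in Case~2, by \eqref{eq:ord}. This gives (i), and (ii) holds because Case~2 is then excluded.

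Now take variable-disjoint $\A$-clauses of $S$ and a ground substitution $\theta$ that witness the membership of the premises in $G$. It suffices to find an inference from these $\A$-clauses, and a substitution $\eta$ as above, such that $\can{F\eta}$ is the stated clause.

Assertion and Substitutivity apply directly, with $\eta=\theta$. Indeed, a term whose instance is an abducible is in $\A\cup\V$, selection is stable, and $\theta$ maps the new constraint literal into $\X$. When $a_i=b_i$, we use the premise $x_i\simeq x_i$ with $x_i\theta=a_i$.

For the other rules, $\theta$ and the equations between abducibles in $\X$ form an $\A$-unifier of the two terms concerned. By Proposition~\ref{prop:mgu}, there are an $\A$-mgu $(\sigma,\E)$ with $\E\subseteq\X$ and a substitution $\eta$ with $\can{x\sigma\eta}=\can{x\theta}$ for all $x$. As $\theta$ maps the variables of the constraints to abducibles, $\sigma$ is pure. The selection conditions hold by stability, and the ordering conditions by Proposition~\ref{prop:sel}. So the inference exists, and $\eta$ is as required. If Factorization omits a non-boolean literal $s\nsimeq v$, then adding it back preserves (i) and makes (ii) void.

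It remains to consider a Superposition in which $u$ lies at or below a variable $x$ of the first $\A$-clause. If $x$ occurs in the constraint of this $\A$-clause, then $x\theta$ is a constant. So $u$ lies exactly at $x$, the inference is allowed, and the previous paragraph applies. Otherwise, redefine $x\theta$ to be $\can{x\theta}$ with this occurrence of $u$ replaced by $v$. The constraint is unaffected, and we obtain the second alternative.
\end{proof}

\subsection{A Candidate Model}

From now on all ground terms are canonical, and when we pick a literal in $\X$ we pick a canonical one. A \emph{system} is a set $R$ of rules $l\to r$, each coming from a canonical atom $l\simeq r$ with $l\succ r$, such that no left-hand side is reducible by another rule. A system terminates and has no critical pairs, so normal forms are unique. Let $I(R)$ be the least congruence that contains $R$ and the positive literals of $\X$.

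Applying $\can{\cdot}$ to an equational proof erases the steps that use the equations between abducibles in $\X$, and predicate atoms can be used only at the root. Truth in $I(R)$ is therefore described as follows.
\begin{enumerate}
\item[(T)] An atom $t\simeq s$ is true iff $t$ and $s$ have the same normal form, or the atom is $p(\vec t\,)\simeq\top$ and $\X$ contains some $p(\vec b)\simeq\top$ such that $\vec t$ and $\vec b$ have the same normal forms.
\end{enumerate}
Rewriting decreases terms, and abducibles are smaller than $p(\vec t\,)$. Hence (T) implies a locality property.
\begin{enumerate}
\item[(L)] The truth value of a literal with greater side $t$ depends only on the rules $l\to r$ with $l\preceq t$.
\end{enumerate}

\begin{definition}\label{def:model}
We choose at most one rule for each term $l$, by induction on $l$. Let $R_l$ be the set of rules chosen for the terms smaller than $l$. A clause $C\vee l\simeq r\in G$ \emph{supports} $l\to r$ if:
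\begin{enumerate}
\item[(a)] $l\succ r$, and $l$ is irreducible by $R_l$;
\item[(b)] the literals of $C$ are smaller than $l\simeq r$, and no negative literal is selected in $C\vee l\simeq r$;
\item[(c)] $C$ is false in $I(R_l\cup\{l\to r\})$;
\item[(d)] $I(R_l\cup\{l\to r\})\models\X$.
\end{enumerate}
If some rule $l\to r$ is supported, we choose the one with the least $r$. Let $R$ be the system of all chosen rules, and let $I=I(R)$.
\end{definition}

Conditions (a) to (c) are the usual ones, and (d) is the additional test.

\begin{lemma}\label{lem:model}
We have $I\models\X$. If $l\to r\in R$ is supported by $C\vee l\simeq r$, then $l\simeq r$ is selected and $C$ is false in $I$. If moreover $l\in\A$, then this clause is positive and elementary.
\end{lemma}
\begin{proof}
The positive literals of $\X$ hold by definition. The negative ones hold in $I(\emptyset)$, which is contained in every model of $\X$. If one of them failed in $I$, then finitely many rules would be responsible, and the one with the greatest left-hand side would violate (d). The clause $C$ is false in $I$ by (b), (c) and (L). If $l\in\A$, then $C$ is elementary by (b). The remaining claims follow from Proposition~\ref{prop:sel}.
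\end{proof}

\subsection{The Least Counterexample}\label{sec:least}

In this subsection we assume that $\Box\notin G$ and $I\not\models G$, and derive a contradiction. Let $N$ be the least clause of $G$ that is false in $I$. Since $I\models\X$, Definition~\ref{def:cov}(i) shows that
\begin{equation}
\text{no covered clause is both false in $I$ and smaller than $N$.}\tag{$*$}
\end{equation}
Write $N=N'\vee K$, where $K$ is a selected negative literal if there is one, and the greatest literal of $N$ otherwise. In both cases $K$ is selected. Let $K=(t\bowtie s)$ with $t\succeq s$. The standard argument shows that $K$ is in conflict with $\X$.

\begin{lemma}\label{lem:conflict}
One of the following holds.
\begin{enumerate}
\item[(A)] $K$ is $p(\vec a)\bowtie\top$, and $\X$ contains the complement of a literal $p(\vec b)\bowtie\top$ such that $R_t$ rewrites the abducibles $\vec b$ to $\vec a$ in zero or more steps.
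\item[(B)] $N$ is positive and elementary, and satisfies (a), (b) and (c) for the rule $t\to s$, but not (d).
\end{enumerate}
\end{lemma}

\begin{proof}
If $t=s$, then $K$ is negative and Reflection yields $N'$, contradicting $(*)$. So $t\succ s$. Next,
\begin{equation}\label{eq:irr}
\text{no rule $l\to r\in R$ with $(l\simeq r)\prec K$ reduces $t$.}
\end{equation}
Otherwise, superpose a clause $C\vee l\simeq r$ that supports this rule into $K$. The resulting clause replaces $K$ with smaller literals, and it is false in $I$ by Lemma~\ref{lem:model}. In the second alternative of Lemma~\ref{lem:lift}, we get instead a clause of $G$ obtained from $N$ by replacing occurrences of $l$ with $r$, which is also false and smaller than $N$. Both contradict $(*)$.

Suppose that $K$ is negative. By \eqref{eq:irr}, $t$ is irreducible by $R$, so $t$ and $s$ have different normal forms. Since $I\models t\simeq s$, Property (T) gives (A).

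Suppose that $K$ is positive, and hence the greatest literal of $N$. Then $N'$ contains no literal $t\simeq v$ with $I\models s\simeq v$, for Factorization would replace it with the smaller false literal $s\nsimeq v$, contradicting $(*)$. In particular $K$ does not occur in $N'$, so $N$ satisfies (b) for $t\to s$. It satisfies (a) by \eqref{eq:irr}. It also satisfies (c). Indeed, by (L), the literals of $N'$ whose sides are smaller than $t$ are false in $I(R_t\cup\{t\to s\})$. The others are of the form $t\simeq v$, where $s\simeq v$ is false in $I$, and thus also in $I(R_t\cup\{t\to s\})$.

If (d) held, then $R$ would contain a rule $t\to r$ with $r\preceq s$. But $r\prec s$ contradicts \eqref{eq:irr}, and $r=s$ makes $N$ true. So (d) fails. If $t\in\A$, then $N$ is elementary, and positive by Proposition~\ref{prop:sel}, which gives (B). Otherwise, adding $t\to s$ to $R_t$ changes the normal form of no abducible, yet it falsifies a negative literal of $\X$. By (T), this literal is $p(\vec b)\nsimeq\top$ and $t$ is a reduct of $p(\vec b)$, which gives (A).
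\end{proof}

Let $Q$ be the system consisting of the rules of $R_t$ between abducibles and, in Case (B), of the rule $t\to s$. Write $c\approx d$ if the abducibles $c$ and $d$ have the same $Q$-normal form. We extend $\approx$ argumentwise to $\A$-flat literals of the same sign and predicate.

A \emph{residue} is a possibly empty clause all of whose literals are equations between abducibles that are false in $I$ and smaller than $K$. By $(*)$, no residue is covered. A \emph{certificate} for an $\A$-flat quasi-positive literal $L$ is a clause $L\vee C\in G$ such that $C$ is a residue. The literal $L$ is selected in any such clause, by Proposition~\ref{prop:sel}: either the clause is positive and elementary, or $L$ is its greatest literal and the only one that can be negative.

\begin{lemma}\label{lem:cert}
Let $L\notin\X$ be $\A$-flat and quasi-positive. If $L\approx L'$ for some $L'\in\X$, then $L$ has a certificate.
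\end{lemma}

\begin{proof}
It suffices to find a \emph{covered} clause $L\vee C$ such that $C$ is a residue. To see this, consider $I(\emptyset)$ if $L$ is positive, and $I(\{p(\vec a)\to\top\})$ if $L$ is $p(\vec a)\nsimeq\top$. Since $L\notin\X$, this interpretation satisfies $\X$ and falsifies $L$. It keeps distinct canonical abducibles apart, so it falsifies $C$ too. By Definition~\ref{def:cov}(ii), $G$ contains a subclause of $L\vee C$. This subclause is not a residue, so it is a certificate for $L$.

\smallskip
\emph{Equations.} Let $L$ be $c\simeq d$, with $c\approx d$ and $c\succ d$. We use induction on $c$. As $c$ is not in normal form, $Q$ contains a rule $c\to e$. There is a positive elementary clause $c\simeq e\vee C$ in $G$ such that the literals of $C$ are false in $I$ and smaller than $c\simeq e$: take $N$ if $c=t$, and a supporting clause otherwise. Since $(c\simeq e)\preceq K$, the clause $C$ is a residue. If $e=d$, we are done.

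Otherwise, $e\approx d$ and both are smaller than $c$, so $e\simeq d$ has a certificate $e\simeq d\vee C'$ by induction. Superpose it into the side $e$ of $c\simeq e\vee C$. This is allowed because $e\rhd c$ and $e\rhd d$. In the first alternative of Lemma~\ref{lem:lift}, the clause $c\simeq d\vee C\vee C'$ is covered, which suffices.

In the second alternative, $G$ contains $c\simeq d\vee C''$, where $C''$ is $C$ with some occurrences of $e$ replaced by $d$. We check that $C''$ is a residue. The rules that join $e$ and $d$ have left-hand sides smaller than $c$, so they belong to $R$. Hence $I\models e\simeq d$, and $C''$ is false in $I$. A modified literal comes from some $e\simeq f$ smaller than $c\simeq e$, so that $f\prec c$. Both its sides are thus smaller than $c$, and it is smaller than $K$.

\smallskip
\emph{Predicate literals.} Let $L$ be $p(\vec a)\bowtie\top$, where $p(\vec b)\bowtie\top\in\X$ and $a_i\approx b_i$ for all $i$. By the previous case, there is a certificate $a_i\simeq b_i\vee C_i$ whenever $a_i\neq b_i$. By Substitutivity, $L\vee\bigvee_i C_i$ is covered.
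\end{proof}

We can now refute both cases of Lemma~\ref{lem:conflict}.

In Case (A), $K^\cp\approx L'$ for some $L'\in\X$. If $K^\cp\in\X$, then Assertion shows that $N'$ is covered. Otherwise $K^\cp$ has a certificate $K^\cp\vee C$. One of $K$ and $K^\cp$ is positive, and superposing it into the other at the boolean term $t$ shows that $N'\vee C$ is covered. Both $N'$ and $N'\vee C$ are false in $I$ and smaller than $N$, contradicting $(*)$.

In Case (B), $Q=R_t\cup\{t\to s\}$, and some atom $L$ with $L^\cp\in\X$ is true in $I(Q)$. By (T), $L\approx L'$ for some $L'\in\X$; if $L$ is $c\simeq d$, take $c\simeq c$. Also $L\notin\X$, because $\X$ is satisfiable. So $L$ has a certificate $L\vee C$, and Assertion shows that the residue $C$ is covered, contradicting $(*)$.

We have proved the following.

\begin{lemma}\label{lem:sat}
If $\Box\notin G$, then $I\models\X\cup G$.
\end{lemma}

\subsection{Deductive Completeness Theorem}

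\begin{theorem}[\citealp{EP14}]\label{thm:main}
Let $\Sinit$ be a set of standard clauses, and let $S$ be obtained from $\Sinit$ by saturation. Every $\A$-implicate of $\Sinit$ is entailed by some clause of $\mathcal{C}_\A(S)$.
\end{theorem}

\begin{proof}
Let $C$ be an $\A$-implicate, and let $\X$ be the least $\A$-set containing $C^\cp$. This set is ground and equivalent to $C^\cp$, and it is satisfiable because $C$ is not a tautology.

Suppose that $\Box\notin G$. Then $I\models\X\cup G$ by Lemma~\ref{lem:sat}. The canonical form of every ground instance of a standard clause of $S$ is in $G$. So $I$ satisfies these standard clauses, hence $\Sinit$, hence $C$. This contradicts $I\models\X$.

Thus $\Box\in G$, which means that $\Y\theta\subseteq\X$ for some $\ccl{\Box}{\Y}\in S$ and some $\theta$. The clause $(\Y\theta)^\cp$ belongs to $\mathcal{C}_\A(S)$, and it entails $C$ because $C^\cp\models\Y\theta$.
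\end{proof}

The following example shows how a rejected rule points to the inferences that are needed.

\begin{example}
Let $\A=\{a,b,c\}$ with $a\succ b\succ c$, let $\Sinit=\{a\simeq c,\ b\simeq c\}$, and let $\X=\{p(a)\simeq\top,\ p(b)\nsimeq\top\}$. Run the construction on the unsaturated set $\Sinit$. It accepts $b\to c$, but Condition (d) rejects $a\to c$. So $N$ is $a\simeq c$, and we are in Case (B). The proof of Lemma~\ref{lem:cert} calls for a Superposition on $c$, which yields $a\simeq b$, and then for Substitutivity, which yields $\ccl{p(b)\simeq\top}{\{p(a)\simeq\top\}}$. Assertion finally gives $\ccl{\Box}{\X}$.
\end{example}

\begin{remark}\label{rem:empty}
If $\A=\emptyset$, then \citet{EP14} disable Assertion and allow Case~2 of Definition~\ref{def:red} for all clauses. The calculus becomes ordinary Superposition, and the only implicate it is meant to find is $\Box$. Our argument covers this situation as well. Take $\X=\emptyset$ and omit Definition~\ref{def:cov}(ii). Neither case of Lemma~\ref{lem:conflict} can then occur, so Lemma~\ref{lem:sat} follows at once.
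\end{remark}

\section{Conclusion and Discussion}\label{sec:concl}

The deductive completeness of $\SA$ follows from a single model construction, once the interpretation is forced to satisfy the negated implicate. Apart from the standard lifting and reduction arguments, the work is contained in Lemma~\ref{lem:cert}.

The proof also shows that the hypotheses of Theorem~\ref{thm:main} can be weakened. \citet{EP14} make two assumptions that we did not need: one on the comparison of predicate terms with each other, and one on the joint selection of predicate literals and elementary disequations. Substitutivity and the Assertion of equations between abducibles are applied only to certificates of equations, so they may be restricted to positive elementary premises. Finally, Definition~\ref{def:cov}(ii) is used only for a residue extended by one literal. Case~2 of the redundancy criterion may therefore be allowed for all clauses that contain two or more predicate literals.

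\end{document}
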